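\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide,bm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{{\bm\varepsilon}}
\newcommand{\bk}{{\bm\kappa}}
\newcommand{\ii}{\mathrm i}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title[Concentrated vortex pairs with arbitrary profiles]{Shape, uniqueness and stability of concentrated vortex pairs with arbitrary vorticity profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study maximizers of the kinetic energy among the rearrangements of a vorticity in a bounded planar domain, when its positive and negative parts occupy small areas $\pi\eps_1^2$ and $\pi\eps_2^2$. Wang and Zuo showed that the two vortex cores have diameter $O(\eps_j)$ if the rescaled vorticity is uniformly bounded in $L^p$, and left open whether this bound is needed. We remove it, and prove that every streamline in the $j$-th core is a circle up to a relative error $O(\eps_j^2)$. This order is optimal, and the constants do not depend on the profile. We also prove that a maximizer is determined by its two centers of vorticity, and that at most one maximizer lies near a nondegenerate minimum point of the Kirchhoff--Routh function. Hence, in a generic domain, each maximizer is Lyapunov stable by itself. In a disk, the maximizer is unique up to rotation.
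\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\mathbb R^2$ be a smooth, bounded, simply connected domain. The vorticity $\omega$ of an ideal fluid confined to $D$ solves
\begin{equation}\label{euler}
\partial_t\omega+\nabla^\perp\cG\omega\cdot\nabla\omega=0,
\end{equation}
where $\cG$ is the inverse of the Dirichlet Laplacian $-\Delta$ and $\nabla^\perp=(\partial_2,-\partial_1)$. Small, well separated vortices move approximately as point vortices, whose Hamiltonian is the Kirchhoff--Routh function; see \cite{MP}. The steady desingularization problem asks for steady solutions of \eqref{euler} near an equilibrium of the point vortex system, and for their shape and stability.

Turkington \cite{T} obtained a concentrated steady patch by maximizing the kinetic energy. Using Burton's theory of rearrangements \cite{B1}, Elcrat and Miller \cite{EM} treated several vortices with general profiles near an isolated local minimum point of the Kirchhoff--Routh function. The work closest to the present one is that of Wang and Zuo \cite{WZ}. They maximized the energy over a whole class of sign-changing rearrangements, and obtained a concentrated pair of opposite vortices with no condition on the geometry of $D$. What is known about flows of this type may be grouped as follows.
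\begin{itemize}
\item[(i)] \emph{Size.} In \cite{WZ}, a core of area $\pi\eps^2$ is shown to have diameter at most $C\eps$, provided that the rescaled vorticity is bounded in $L^p$. Whether this assumption can be weakened or removed is left open in \cite[Remark 2.3]{WZ}.
\item[(ii)] \emph{Uniqueness.} Local uniqueness of concentrated vortices has been proved for certain prescribed relations between vorticity and stream function: for patches by Cao, Guo, Peng and Yan \cite{CGPY}, and for power laws by Cao, Yu and Zou \cite{CYZ}. Cao, Wang and Wang \cite{CWW} recently showed that a convex domain has finitely many one-signed maximizing patches of each area. For a general rearrangement class, the relation is unknown and may depend on the maximizer.
\item[(iii)] \emph{Stability.} Burton \cite{B2} proved that strict local maximizers are stable. For general profiles, the results of \cite{W,WZ} give stability of the \emph{set} of maximizers. In a different direction, Cao and Wang \cite{CW} showed that nearly radial unsteady vortices with bounded rescaled vorticity stay nearly radial for all time, if they start near a strict local minimum point.
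\end{itemize}

This paper addresses the three points for the variational problem of \cite{WZ}, with no bound on the profile. The vorticity may be unbounded, discontinuous and spread over any number of length scales, and the sizes of the two cores need not be comparable.

Without a bound on the profile, almost all the circulation may sit in a tiny part of the core, and the estimates for the Lagrangian multipliers in \cite{T,WZ} break down. We regard each vortex instead as a superposition of nested patches, and prove estimates for pairs of patches that are uniform in the ratio of their sizes. A cut-and-paste argument first confines the vorticity. Polarization then shows that a reflection property passes from a streamline to all the streamlines inside it, and the linearized equation improves this property scale by scale. Finally, we join two maximizers patch by patch, along a path on which the energy is strictly concave up to the motion of the two centers.

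Several ingredients come from earlier work. The comparison with radial test functions follows \cite{T,WZ}, and a logarithmic tail estimate is also used in \cite{CW}. Our reflection property is a form of the $\rho$-reflection of Feldman and Kim \cite{FK}. The Fourier analysis of a nearly circular vortex goes back to Kelvin; see also Wan and Pulvirenti \cite{WP}. Decomposition into level sets is a familiar tool for interaction energies; see, for instance, Yan and Yao \cite{YY}.

Section 2 contains the main results, Theorems \ref{thm1} and \ref{thm2}. Section 3 collects facts about nearly circular sets. The two theorems are proved in Sections 4 and 5.

\section{Main results}

We identify $\mathbb R^2$ with $\mathbb C$, and a dot between vectors denotes the real scalar product. We write $|A|$ for area, $\chi_A=\bm 1_A/|A|$, $\av{f}{A}=\int f\chi_A$ and $B_r=B_r(0)$, with $B_r=\varnothing$ if $r\le0$. Functions on $D$ are extended by zero. The Green function of $D$ is
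\[
G(x,y)=\Gamma(x-y)-h(x,y),\qquad \Gamma(x)=\frac1{2\pi}\ln\frac1{|x|},
\]
and the kinetic energy is $E(v)=\frac12\int_Dv\,\cG v$. Fix $\bk=(\kappa_1,\kappa_2)$ with $\kappa_1>0>\kappa_2$. On $\Lambda=\{(x_1,x_2)\in D\times D: x_1\ne x_2\}$, the Kirchhoff--Routh function is
\[
W_\bk(x_1,x_2)=-\kappa_1\kappa_2G(x_1,x_2)+\tfrac12\kappa_1^2h(x_1,x_1)+\tfrac12\kappa_2^2h(x_2,x_2).
\]
It tends to $+\infty$ at $\partial\Lambda$, and so attains its minimum.

A set $\mathcal S\subset L^p(D)$ is called \emph{stable} if for every $\sigma>0$ there is $\delta>0$ such that each smooth solution of \eqref{euler} with $\operatorname{dist}_{L^p}(\omega(0),\mathcal S)<\delta$ satisfies $\operatorname{dist}_{L^p}(\omega(t),\mathcal S)<\sigma$ for all $t>0$. We use the following known result.

\begin{theorem}[{\cite{B1,B2,W}; see \cite[Theorem 2.1]{WZ}}]\label{thm0}
Let $1<p<\infty$, let $\cR$ be the class of rearrangements of a function in $L^p(D)$, and let $\cM$ be the set of maximizers of $E$ on $\cR$. Then $\cM$ is nonempty, compact in $L^p(D)$ and stable. Each $\zeta\in\cM$ is a.e.\ equal to a nondecreasing function of $\cG\zeta$. If $p\ge4/3$, it is a steady weak solution of \eqref{euler}.
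\end{theorem}

Let $\cR_\be$ be the class of rearrangements of a sign-changing function $v\in L^p(D)$, $1<p<\infty$, and let $\cM_\be$ be its set of maximizers. Define $\be=(\eps_1,\eps_2)$ and $\bk_\be=(m_1,-m_2)$ by
\[
|\{v>0\}|=\pi\eps_1^2,\quad |\{v<0\}|=\pi\eps_2^2,\quad m_1=\int v^+,\quad m_2=\int v^-.
\]
Let $\rho_1,\rho_2$ be the symmetric-decreasing rearrangements of $v^+,v^-$. Our only assumption is that, for a small $\eps_0>0$,
\begin{equation}\label{H}
|\be|+|\bk_\be-\bk|\le\eps_0.\tag{H}
\end{equation}
This corresponds to (H1) in \cite{WZ}. The assumption (H2) there, which we do not make, is that $\eps_j^{2-2/p}\|\rho_j\|_{L^p}$ stays bounded.

For $\zeta\in\cM_\be$, put $\zeta_1=\zeta^+$, $\zeta_2=\zeta^-$, $\psi=\cG\zeta\in C(\bar D)$, and
\[
X(\zeta)=(X_1,X_2),\qquad X_j=\frac1{m_j}\int x\,\zeta_j(x)\,dx.
\]
On each level set of $\psi$ we have $\zeta=-\Delta\psi=0$ a.e. Theorem \ref{thm0} therefore shows that, for $c\ge0$, the set $\{\zeta>c\}$ agrees a.e.\ with a set $\{\psi>t\}$, and that the level sets of $\psi$ inside it are null. So for $0<r\le\eps_1$ there is exactly one set $A_{1,r}$ of the form $\{\psi>t\}$ with area $\pi r^2$. In the same way, for $0<r\le\eps_2$, let $A_{2,r}$ be the set of the form $\{\psi<t\}$ with area $\pi r^2$. The vortex cores are $A_{1,\eps_1}$ and $A_{2,\eps_2}$.

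For a continuous $2\pi$-periodic function $u>-1/2$ with mean zero, let
\[
S_u=\{te^{\ii\theta}:0\le t<\sqrt{1+2u(\theta)}\}.
\]
This set has area $\pi$.

\begin{theorem}\label{thm1}
There are $\eps_0,C>0$, depending only on $D$ and $\bk$, with the following property. Let $1<p<\infty$, let $\cR_\be$ satisfy \eqref{H}, and let $\zeta\in\cM_\be$. Then $\psi$ has a unique maximum point $z_1$ and a unique minimum point $z_2$, and the following hold for $j=1,2$.
\begin{itemize}
\item[(i)] (Size and shape of vortex cores) For every $0<r\le\eps_j$,
\[
A_{j,r}=z_j+rS_{u_{j,r}}\quad\text{with}\quad\|u_{j,r}\|_{W^{1,\infty}}\le C\eps_j^2.
\]
In particular, the diameter of the $j$-th core differs from $2\eps_j$ by at most $C\eps_j^3$.
\item[(ii)] (Profile) We have $|X_j-z_j|\le C\eps_j^3$ and, for $1\le q\le p$,
\[
\|\zeta_j-\rho_j(\cdot-z_j)\|_{L^q}^q\le C\eps_j^2\|\rho_j\|_{L^q}^q.
\]
\item[(iii)] (Location of vortex cores) The point $X=X(\zeta)$ lies in a compact subset of $\Lambda$ depending only on $D$ and $\bk$, and
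\[
W_{\bk_\be}(X)-\min_\Lambda W_{\bk_\be}+|\nabla W_{\bk_\be}(X)|\le C|\be|^4.
\]
In particular, as $|\be|\to0$ and $\bk_\be\to\bk$, every limit point of $X(\zeta)$ is a global minimum point of $W_\bk$.
\end{itemize}
\end{theorem}

Thus the main theorem of Wang and Zuo \cite[Theorem 2.2]{WZ} holds without (H2). The order $\eps_j^2$ in (i) cannot be improved; see Remark \ref{sharp}. Our second result concerns individual maximizers.

\begin{theorem}\label{thm2}
Let $1<p<\infty$, and let $\cR_\be$ satisfy \eqref{H} with $\eps_0$ small enough, depending only on $D$ and $\bk$, and in {\rm(ii)} on $\bar x$.
\begin{itemize}
\item[(i)] (Arbitrary domains) The map $X:\cM_\be\to\Lambda$ is injective.
\item[(ii)] (Nondegenerate minima) Let $\bar x$ be a nondegenerate global minimum point of $W_\bk$. There is an open neighborhood $N$ of $\bar x$, independent of $p$ and $\cR_\be$, such that at most one $\zeta\in\cM_\be$ has $X(\zeta)\in N$. For this $\zeta$, the set $\{\zeta\}$ is stable. In particular, if $W_\bk$ has exactly $n$ global minimum points, all nondegenerate, then $\cM_\be$ has at most $n$ elements, and each of them is stable.
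\item[(iii)] (The disk) If $D$ is a disk, then $\cM_\be$ consists of the rotations of a single function. This function is therefore stable up to rotations.
\end{itemize}
\end{theorem}

\begin{remark}
Bartsch, Micheletti and Pistoia \cite{BMP} proved that, for fixed $\bk$, the function $W_\bk$ is a Morse function after a generic small deformation of $D$. So the last assertion of (ii) applies to generic domains. For other domains, apart from disks, we do not determine whether $\cM_\be$ is finite.
\end{remark}

\section{Preliminaries}

In this section all constants are absolute, and $\delta_0>0$ is a small absolute constant.

For compactly supported $0\le f\in L^p(\mathbb R^2)$, let $f^*$ be its symmetric-decreasing rearrangement, and put $\cE(f)=\frac12\int f\,(\Gamma*f)$. The Riesz inequality \cite[\S3.7]{LL} gives $\int f\,(K*f)\le\int f^*(K*f^*)$ for every radial nonincreasing $K\ge0$. In particular, $\cE(f)\le\cE(f^*)$.

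Let $\Pi$ be an open half-plane and $\sigma$ the reflection in $\partial\Pi$. The polarization $f^\Pi$ equals $\max(f,f\circ\sigma)$ in $\Pi$ and $\min(f,f\circ\sigma)$ elsewhere. It is a rearrangement of $f$, and for $0\le w\in H^1(\mathbb R^2)$ one has (see \cite{BS})
\begin{equation}\label{pol}
\int f^\Pi w^\Pi\ge\int fw,\qquad\|\nabla w^\Pi\|_{L^2}=\|\nabla w\|_{L^2}.
\end{equation}
We also use the Dirichlet principle: for $v\in L^p(D)$ and $\varphi\in H^1_0(D)$,
\begin{equation}\label{dual}
E(v)\ge\int v\varphi-\frac12\int|\nabla\varphi|^2,\quad\text{with equality if and only if }\varphi=\cG v.
\end{equation}

For functions of an angle, $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are the norms on $(0,2\pi)$. Let $P$ be the projection that removes the Fourier modes $0,\pm1$. It is bounded on $L^\infty$. For $0<\tau\le1$, let $T_\tau$ multiply the $k$-th mode by $\tau^{|k|}/|k|$, $k\neq0$. Expanding the logarithm gives, for $f$ of mean zero,
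\begin{equation}\label{circle}
\int_0^{2\pi}\Gamma(re^{\ii\theta}-se^{\ii\phi})f(\phi)\,d\phi=\frac12T_\tau f(\theta),\qquad\tau=\frac{\min(r,s)}{\max(r,s)}.
\end{equation}
By Parseval's identity and the Cauchy--Schwarz inequality,
\begin{equation}\label{T}
\|T_\tau Pf\|_2\le\tfrac12\tau^2\|Pf\|_2,\qquad\|T_\tau Pf\|_\infty\le C\tau^2\|Pf\|_2.
\end{equation}

We call a nonempty bounded open set $A$ \emph{$(a,d)$-round}, where $d\ge 0$, if
\begin{equation}\label{round}
|x-a|^2-|y-a|^2\le2d|x-y|\qquad\text{for all }x\in A,\ y\notin A.
\end{equation}
The left side divided by $2|x-y|$ is the signed distance from $a$ to the perpendicular bisector of $x$ and $y$. Let $d(A)$ be the least $d$ for which \eqref{round} holds with some $a$. The minimum is attained, by (i) below and compactness.

\begin{lemma}\label{lround}
Let $|A|=\pi r^2$.
\begin{itemize}
\item[(i)] If $A$ is $(a,d)$-round, then it is $(a',d+|a-a'|)$-round for every $a'$, and $B_{r-2d}(a)\subset A\subset B_{r+2d}(a)$.
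\item[(ii)] If in addition $d\le r/10$, then $A=a+rS_u$ with $\|u\|_{W^{1,\infty}}\le Cd/r$.
\item[(iii)] If $A=a+rS_u$ with $u$ Lipschitz and $\|u'\|_\infty\le\delta_0$, then $d(A)\le Cr(\|Pu'\|_\infty+\|u'\|_\infty^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
We may take $a=0$ and $r=1$.

(i) The first claim follows by expanding the squares. Since $|x-y|\le|x|+|y|$, \eqref{round} gives $\sup_A|x|-\inf_{A^c}|y|\le2d$. The number $1$ lies between this infimum and this supremum.

(ii) Suppose that $x\in A$ and $y\notin A$ lie on one ray, with $|x|>|y|$. Then \eqref{round} gives $|x|+|y|\le2d$, contrary to (i). Hence $A=\{te^{\ii\theta}:0\le t<R(\theta)\}$ with $|R-1|\le2d$. Applying \eqref{round} in the limit to two boundary points, we get
\[
|R(\theta)^2-R(\phi)^2|\le2d\big(|R(\theta)-R(\phi)|+2|\theta-\phi|\big).
\]
So $R$ is Lipschitz with constant $Cd$.

(iii) Write $u=\beta\cdot e^{\ii\theta}+Pu$, so that $|\beta|+\|u\|_\infty\le C\|u'\|_\infty$. On $\partial A$, the function $F(x)=|x-\beta|^2$ equals
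\[
1+|\beta|^2+2Pu+2\big(1-\sqrt{1+2u}\big)\beta\cdot e^{\ii\theta}.
\]
The derivative of this expression is bounded by $2\|Pu'\|_\infty+C\|u'\|_\infty^2$. Given $x\in A$ and $y\notin A$, let $x',y'$ be the boundary points on their rays. By convexity along rays, $F(x)\le F(x')$ and $F(y)\ge F(y')$. The angle between the rays is at most $C|x-y|$, because $|y|\ge1/2$. This proves \eqref{round} with center $\beta$.
\end{proof}

The next two lemmas compare nearly circular patches with circular ones. Put $\Phi_A=\Gamma*\chi_A$.

\begin{lemma}\label{lpot}
Let $|A|=\pi r^2$, $|\tilde A|=\pi s^2$, $\ell=\max(r,s)$ and $0<\delta\le\delta_0$. Suppose that
\[
B_{r-\delta r}\subset A\subset B_{r+\delta r},\qquad B_{s-\delta\ell}\subset\tilde A\subset B_{s+\delta\ell}.
\]
Then the following hold.
\begin{itemize}
\item[(i)] If $\big||x|-r\big|\le\delta r$, then $\nabla\Phi_{\tilde A}(x)-\av{\nabla\Phi_{\tilde A}}{A}=-x/(2\pi\ell^2)+O(\delta^{1/2}r/\ell^2)$.
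\item[(ii)] The average $\av{\nabla\Phi_{\tilde A}}{A}$ is $O(\delta^{1/2}/r)$ if $s\le2r$, and is $\nabla\Phi_{\tilde A}(0)+O(\delta r/s^2)$ if $s\ge2r$.
\item[(iii)] If $r\le s$, then $\av{\nabla^2\Phi_{\tilde A}}{A}=-\mathrm{Id}/(2\pi s^2)+O(\delta^{1/2}/s^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Scale so that $\ell=1$, and recall that $\nabla\Phi_{B_s}(x)=-x/(2\pi\max(|x|,s)^2)$.

If $s\ge2r$, then $\chi_{\tilde A}-\chi_{B_1}$ vanishes in $B_{1-\delta}$ and has $L^1$ norm $O(\delta)$. Hence $\nabla^2\Phi_{\tilde A}=-\mathrm{Id}/2\pi+O(\delta)$ in $B_{3/4}$. Since $\av{x}{A}=O(\delta r)$, all the claims follow.

If $r/2\le s\le2r$, then $\chi_A-\chi_{B_r}$ and $\chi_{\tilde A}-\chi_{B_s}$ are bounded and have $L^1$ norm $O(\delta)$. By the standard estimates
\begin{equation}\label{std}
\|\nabla\Gamma*f\|_{L^\infty}\le C\|f\|_{L^1}^{1/2}\|f\|_{L^\infty}^{1/2},\qquad\|\nabla^2(\Gamma*f)\|_{L^2}=\|f\|_{L^2},
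\end{equation}
we may replace both sets by disks at a cost $O(\delta^{1/2})$.

If $s\le r/2$, then
\[
\int|y|\,|\chi_{\tilde A}-\chi_{B_s}|\,dy\le C(s+\delta)\min(1,\delta/s)\le C\delta.
\]
As $y\mapsto\nabla\Gamma(x-y)$ is uniformly Lipschitz in $B_{3/4}$, we obtain $\nabla\Phi_{\tilde A}(x)=-x/2\pi+O(\delta)$. Finally, by \eqref{std},
\[
\av{\nabla\Phi_{\tilde A}}{A}=-\av{\nabla\Phi_A}{\tilde A}=\av{y}{\tilde A}/2\pi+O(\delta^{1/2})=O(\delta^{1/2}).\qedhere
\]
\end{proof}

\begin{lemma}\label{lker}
Let $r/2\le s\le2r$ and $0<\delta\le\delta_0$. If $|x-re^{\ii\theta}|\le\delta r$ and $y(\phi)=R(\phi)e^{\ii\phi}$ with $R$ real and $|R-s|\le\delta r$, then
\[
\big\|\Gamma(x-y(\phi))-\Gamma(re^{\ii\theta}-se^{\ii\phi})\big\|_{L^2(d\phi)}\le C\delta^{1/3}.
\]
\end{lemma}

\begin{proof}
Take $r=1$ and measure angles modulo $2\pi$. Where $|\phi-\theta|\ge C\delta$, the difference is $O(\delta/|\phi-\theta|)$, which contributes $O(\delta^{1/2})$ to the norm. On the remaining arc we estimate the two terms separately, using $|x-y(\phi)|\ge c|\phi-\arg x|$ and $|e^{\ii\theta}-se^{\ii\phi}|\ge c|\phi-\theta|$. This contributes $O(\delta^{1/2}|\ln\delta|)$.
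\end{proof}

\section{Proof of Theorem \ref{thm1}}

From now on, constants depend only on $D$ and $\bk$, and $\eps_0$ is decreased when necessary. Fix $\zeta\in\cM_\be$. The layer-cake formula reads
\begin{equation}\label{cake}
\zeta_j=\int\chi_{A_{j,r}}\,d\mu_j(r),\qquad\rho_j=\int\chi_{B_r}\,d\mu_j(r).
\end{equation}
Here $\mu_j$ is the image of the measure $|\{\rho_j>c\}|\,dc$ on $(0,\infty)$ under the map $c\mapsto(|\{\rho_j>c\}|/\pi)^{1/2}$. It is a measure of mass $m_j$ on $(0,\eps_j]$, and it depends only on $\cR_\be$.

\subsection{Basic energy estimates}
For nonnegative $f_1,f_2\in L^p(D)$ we have
\begin{equation}\label{split}
E(f_1-f_2)=\cE(f_1)+\cE(f_2)-\cW(f_1,f_2),
\end{equation}
where
\[
\cW(f_1,f_2)=\iint G(x,y)f_1(x)f_2(y)+\frac12\sum_{j=1}^2\iint h(x,y)f_j(x)f_j(y).
\]
Recall that $G\ge0$ and $h\ge-C$. Moreover, $h(x,y)\to+\infty$ when $x,y$ tend to the same boundary point, as one sees by comparing $G$ with the Green function of the complement of an exterior tangent disk.

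\begin{proposition}\label{pbasic}
We have $\cW(\zeta_1,\zeta_2)\le\min_\Lambda W_{\bk_\be}$. There are a constant $\eta>0$ and points $b_1,b_2$ such that the disks $B_{8\eta}(b_j)$ are disjoint and contained in $D$, and
\begin{equation}\label{tail}
\int\ln\Big(1+\frac{|x-b_j|}{\eps_j}\Big)\zeta_j(x)\,dx\le C.
\end{equation}
\end{proposition}

\begin{proof}
Let $(x_1,x_2)$ minimize $W_{\bk_\be}$. By \eqref{H} this point lies in a fixed compact subset of $\Lambda$, so $\rho_1(\cdot-x_1)-\rho_2(\cdot-x_2)\in\cR_\be$. Comparing energies and using the mean value property, we find
\begin{equation}\label{deficit}
\sum_{j=1}^2\big(\cE(\rho_j)-\cE(\zeta_j)\big)+\cW(\zeta_1,\zeta_2)\le\min_\Lambda W_{\bk_\be}\le C.
\end{equation}
Write $\ln(2\eps_j/|x|)=\ln^+(2\eps_j/|x|)-\ln^+(|x|/2\eps_j)$. The Riesz inequality applies to the first kernel, and the second contributes nothing for $\rho_j$. Hence
\[
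\cE(\rho_j)-\cE(\zeta_j)\ge\frac1{4\pi}\iint\ln^+\frac{|x-y|}{2\eps_j}\,\zeta_j(x)\zeta_j(y)\ge0.
\]
This proves the first claim. Since $\cW\ge-C$, the double integral is bounded, and a suitable choice of $y=b_j\in D$ gives \eqref{tail}.

By \eqref{tail}, half of the mass of $\zeta_j$ lies in $B_{C\eps_j}(b_j)$. Since $\cW(\zeta_1,\zeta_2)\le C$, the blow-up of $h$ keeps $b_j$ away from $\partial D$. The blow-up of $G$ on the diagonal then keeps $b_1$ away from $b_2$.
\end{proof}

\subsection{Confinement of the vorticity}

\begin{proposition}\label{pconf}
Let $R_j=\eps_j^{9/10}$. Then $\zeta_j=0$ a.e.\ outside $B_{2R_j}(b_j)$.
\end{proposition}

\begin{proof}
We move the distant part of each $\zeta_j$ back to the main part and show that this increases the energy. In Steps 1 and 2 we fix $j$, put $b_j=0$, and drop the index from $\eps_j,R_j,m_j$.

\noindent{\bf Step 1.} For each $y$, the average of $\ln^+\big(R/\big|\ell-|y|\big|\big)$ over $\ell\in(R,2R)$ is at most $2$. So we can choose $\ell\in(R,2R)$ with
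\[
\int\ln^+\frac R{\big|\ell-|y|\big|}\,\zeta_j(y)\,dy\le2m.
\]
Put $g=\zeta_j\bm 1_{B_\ell}$, $f=\zeta_j-g$ and $n=\int f$. By \eqref{tail}, $n\Gamma(\eps)\le C$. By the choice of $\ell$, we have $\Gamma*g\le m\Gamma(R)+C$ outside $B_\ell$. Therefore
\begin{equation}\label{old}
\cE(\zeta_j)\le\cE(g)+\cE(f)+n\big(\tfrac9{10}m\Gamma(\eps)+C\big).
\end{equation}

\noindent{\bf Step 2.} Since $|\{g>0\}|\le\pi\eps^2$, the average of $\int_{\{g>0\}}f^*(x-a)\,dx$ over $a\in B_{10\eps}$ is at most $n/100$. Choose $a\in B_{10\eps}$ for which this bound holds, and put
\[
F=f^*(\cdot-a),\qquad k=\min(g,F),\qquad\tilde\zeta_j=\max(g,F)+k(\cdot-4R).
\]
Then $F$ and $k$ vanish outside $B_{11\eps}$, and $\int k\le n/100$. The two terms of $\tilde\zeta_j$ have disjoint supports, and for $c>0$,
\[
|\{\max(g,F)>c\}|+|\{k>c\}|=|\{g>c\}|+|\{F>c\}|.
\]
So $\tilde\zeta_j$ is a rearrangement of $\zeta_j$. It vanishes outside $B_{5R}$ and satisfies $\tilde\zeta_j\ge g$. As $\Gamma>0$ on $B_{10R}$, we have
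\[
\cE(\tilde\zeta_j)\ge\cE(g+F-k)+\cE(k)=\cE(g)+\cE(F)+\int(F-k)\,\Gamma*(g-k).
\]
By \eqref{tail}, on $B_{11\eps}$ we have $\Gamma*(g-k)\ge(m-2n)\Gamma(\eps)-C\ge m\Gamma(\eps)-C$. Since $\cE(F)\ge\cE(f)$, it follows that
\begin{equation}\label{new}
\cE(\tilde\zeta_j)\ge\cE(g)+\cE(f)+n\big(\tfrac{99}{100}m\Gamma(\eps)-C\big).
\end{equation}

\noindent{\bf Step 3.} Carry this out for both $j$, obtaining $g_j,n_j,\tilde\zeta_j$. Then $\tilde\zeta_1-\tilde\zeta_2\in\cR_\be$. The kernels in $\cW$ are bounded below everywhere, and bounded on the relevant products of the disks $B_\eta(b_j)$. Hence
\[
\cW(\tilde\zeta_1,\tilde\zeta_2)-C(n_1+n_2)\le\cW(g_1,g_2)\le\cW(\zeta_1,\zeta_2)+C(n_1+n_2).
\]
Together with \eqref{split}, \eqref{old} and \eqref{new}, this gives
\[
0\ge E(\tilde\zeta_1-\tilde\zeta_2)-E(\zeta)\ge\sum_{j=1}^2n_j\big(\tfrac9{100}m_j\Gamma(\eps_j)-C\big).
\]
Thus $n_1=n_2=0$.
\end{proof}

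\subsection{Reflection property of streamlines}
In this subsection and the next we treat the positive core; for the negative one, replace $\zeta$ by $-\zeta$. We write $\eps,m,\mu,A_r$ for $\eps_1,m_1,\mu_1,A_{1,r}$. By Proposition \ref{pconf},
\begin{equation}\label{ext}
\psi=\Gamma*\zeta_1+\psi_e,\quad\text{where $\psi_e$ is harmonic in $B_\eta(X_1)$ and }\|\psi_e\|_{C^3(B_\eta(X_1))}\le C.
\end{equation}

\begin{lemma}\label{linherit}
Let $t>0$. Suppose that $U=\{\psi>t\}$ is $(a,d)$-round and that $\zeta\ge0$ in $U$. Then $\{\psi>t'\}$ is $(a,d)$-round whenever $t<t'<\max\psi$.
\end{lemma}

\begin{proof}
Put $w=(\psi-t)^+$ and $f=\zeta\bm 1_U$. Let $\Pi$ be an open half-plane with $a\in\Pi$ and $\operatorname{dist}(a,\partial\Pi)>d$. By \eqref{round}, the reflection of $U\setminus\Pi$ lies in $U$. So $w^\Pi$ and $f^\Pi$ vanish outside $U$, and
\[
\tilde\zeta=\zeta-f+f^\Pi\in\cR_\be,\qquad\tilde\psi=\min(\psi,t)+w^\Pi\in H_0^1(D).
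\]
By \eqref{pol} and \eqref{dual},
\[
E(\tilde\zeta)\ge\int\tilde\zeta\tilde\psi-\frac12\int|\nabla\tilde\psi|^2\ge\int\zeta\psi-\frac12\int|\nabla\psi|^2=E(\zeta).
\]
Since $\zeta$ is a maximizer, equality holds, and so $\tilde\psi=\cG\tilde\zeta$. Thus $-\Delta(w^\Pi-w)=f^\Pi-f$ in $D$. This also holds in $\mathbb R^2$, because $\bar U\subset D$. In $\Pi$, the continuous function $w^\Pi-w$ is therefore nonnegative and superharmonic, and it vanishes outside a bounded set. By the strong minimum principle, $w^\Pi=w$ in $\Pi$.

Now suppose that $\psi(x)>t'$ and $|x-a|^2-|y-a|^2>2d|x-y|$. The half-plane of points closer to $y$ than to $x$ is of the above kind. Hence $w(y)\ge w(x)$, and so $\psi(y)>t'$.
\end{proof}

Put $d(r)=d(A_r)$, and let $z$ be a maximum point of $\psi$.

\begin{lemma}\label{lstart}
The function $d$ is nondecreasing on $(0,\eps]$, and $d(\eps)\le C\eps^{6/5}$. Each $A_s$ is $(z,3d(s))$-round.
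\end{lemma}

\begin{proof}
Take $X_1$ as the origin, and let $\ell=\eps^{3/5}$, so that $R_1^2/\ell^2=\ell$. The function $\zeta_1$ vanishes outside $B_{4R_1}$ and has zero first moment. By Taylor's formula and \eqref{ext},
\[
\psi(x)=m\Gamma(x)+\psi_e(0)+e(x),\qquad|e|+\ell|\nabla e|\le C\ell\qquad\text{for }\ell/2\le|x|\le2\ell.
\]
Let $t=m\Gamma(\ell)+\psi_e(0)>0$ and $U=\{\psi>t\}$. We have $\psi>t$ on $\partial B_{\ell/2}$, and $\psi<t$ on $\partial B_{2\ell}\cup\partial D$. Since $\psi$ is superharmonic in $B_{2\ell}$ and subharmonic in $D\setminus\bar B_{\ell/2}$, it follows that $B_{\ell/2}\subset U\subset B_{2\ell}$. In the annulus, the radial derivative of $\psi$ is at most $-c/\ell$, and $|\partial_\theta\psi|\le C\ell$. So $U=\ell'S_u$, with $\ell/2\le\ell'\le2\ell$ and $\|u'\|_\infty\le C\ell$. Lemma \ref{lround}(iii) gives $d(U)\le C\ell^2$.

As $|U|>\pi\eps^2$, we have $A_\eps\subset U$. Lemma \ref{linherit}, applied to $U$ and to the sets $A_s$, proves the first two claims. If $A_s$ is $(a,d(s))$-round, then so is $A_r$ for all $r<s$. Hence $z\in A_r\subset B_{r+2d(s)}(a)$. Letting $r\to0$ gives $|z-a|\le2d(s)$, and Lemma \ref{lround}(i) gives the last claim.
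\end{proof}

\subsection{Size and shape of vortex cores}
Take $z$ as the origin. Call $s\in(0,\eps]$ \emph{regular} if $30d(s)\le s$. In that case $A_s=sS_{u_s}$ by Lemma \ref{lround}(ii), and we put $y_s(\phi)=s\sqrt{1+2u_s(\phi)}\,e^{\ii\phi}$, so that $|y_s-se^{\ii\phi}|\le6d(s)$. If $s$ is not regular, put $u_s=0$. In both cases
\begin{equation}\label{us}
\|u_s\|_{W^{1,\infty}}\le Cd(s)/s.
\end{equation}

\begin{lemma}\label{llin}
There is a constant $\delta_1>0$ with the following property. Let $0<r\le\eps$ and $0<\delta\le\delta_1$, and suppose that $d(s)\le\delta\max(r,s)$ for all $s\in(0,\eps]$. Then there is a probability measure $\nu_r$ on $(0,\eps]$ such that, in $L^\infty$,
\begin{equation}\label{lin}
Pu_r'=\int\frac{\ell^2}{r^2}\,T_\tau Pu_s'\,d\nu_r(s)+O(\delta^{4/3}+\eps^2),
\end{equation}
where $\ell=\max(r,s)$ and $\tau=\min(r,s)/\ell$.
\end{lemma}

\begin{proof}
Put $\Omega=\int\ell^{-2}d\mu(s)\ge m\eps^{-2}$ and $d\nu_r=\Omega^{-1}\ell^{-2}d\mu$. Every $s\ge30\delta r$ is regular. Lemma \ref{lpot} applies to $A_r$ and any $A_s$, with $6\delta$ in place of $\delta$. Write $\Phi_s=\Phi_{A_s}$ and $x=y_r(\theta)$.

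\noindent{\bf Step 1.} Near $\partial A_r$ we have $|\nabla\Phi_s|\le C/r$ for all $s$. So $\psi$ is $C^1$ there, by \eqref{cake} and \eqref{ext}. Since $\psi$ is constant on $\partial A_r$, we have $\av{\nabla\psi}{A_r}=0$. Consequently
\[
\nabla\psi(x)=\int F_s\,d\mu(s)+F_e,\qquad F_s=\nabla\Phi_s(x)-\av{\nabla\Phi_s}{A_r},
\]
where $F_e=\nabla\psi_e(x)-\av{\nabla\psi_e}{A_r}=O(r)$. Lemma \ref{lpot}(i) gives
\[
x\cdot\nabla\psi(x)=-\frac{r^2\Omega}{2\pi}\big(1+O(\delta^{1/2}+\eps^2)\big).
\]
Differentiating the constant function $\psi(y_r(\theta))$ yields $\frac{u_r'}{1+2u_r}\,x\cdot\nabla\psi+\ii x\cdot\nabla\psi=0$ a.e. Hence
\begin{equation}\label{exact}
u_r'=\frac{2\pi}{r^2\Omega}\Big(\int\ii x\cdot F_s\,d\mu(s)+\ii x\cdot F_e\Big)+O(\delta^{3/2}+\delta\eps^2).
\end{equation}
The contribution of $F_e$ is $O(\eps^2)$. It therefore suffices to prove that, for every $s$,
\begin{equation}\label{claim}
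P(\ii x\cdot F_s)=\frac1{2\pi}T_\tau Pu_s'+O(\delta^{4/3}r^2/\ell^2).
\end{equation}

\noindent{\bf Step 2.} Since $x=re^{\ii\theta}(1+O(\delta))$, every constant $b\in\mathbb C$ satisfies
\begin{equation}\label{mode1}
P(\ii x\cdot b)=O(\delta r|b|),\qquad P\operatorname{Re}(b/x)=O(\delta|b|/r).
\end{equation}
By Lemma \ref{lpot}(ii), in \eqref{claim} we may thus replace $F_s$ by $\nabla\Phi_s(x)$ if $s\le2r$, and by $\nabla\Phi_s(x)-\nabla\Phi_s(0)$ if $s>2r$.

The angular derivative commutes with convolution by $\Gamma$. For regular $s$, the divergence theorem therefore gives
\begin{equation}\label{rot}
\ii\xi\cdot\nabla\Phi_s(\xi)=\frac1\pi\int_0^{2\pi}\Gamma(\xi-y_s(\phi))\,u_s'(\phi)\,d\phi\qquad\text{for all }\xi\in\mathbb R^2.
\end{equation}
Let $L(w)=\frac1{2\pi}\operatorname{Re}\sum_{k\ge2}w^k/k$. Then $\Gamma(1-w)=\frac1{2\pi}\operatorname{Re}w+L(w)$, and $|\nabla L(w)|\le C|w|$ for $|w|\le3/4$. Also,
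\[
\frac1\pi\int_0^{2\pi}L(\tau e^{\pm\ii(\theta-\phi)})u_s'(\phi)\,d\phi=\frac1{2\pi}T_\tau Pu_s'(\theta).
\]
There are four cases.
\begin{itemize}
\item[(a)] $r/2\le s\le2r$. Here $\|u_s'\|_\infty\le C\delta$, and \eqref{claim} follows from \eqref{rot}, Lemma \ref{lker} and \eqref{circle}.
\item[(b)] $s>2r$. Subtracting from \eqref{rot} its Taylor polynomial of degree one at $\xi=0$, we get
\[
\ii x\cdot\big(\nabla\Phi_s(x)-\nabla\Phi_s(0)\big)=\frac1\pi\int L(x/y_s)\,u_s'\,d\phi.
\]
Since $x/y_s=\tau e^{\ii(\theta-\phi)}+O(\delta\tau)$ and $\|u_s'\|_\infty\le C\delta$, this is $\frac1{2\pi}T_\tau Pu_s'+O(\delta^2\tau^2)$.
\item[(c)] $s<r/2$ and $s$ is regular. Now $\tau\|u_s'\|_\infty\le C\delta$. Since $\int u_s'=0$, \eqref{rot} gives
\[
\ii x\cdot\nabla\Phi_s(x)=\operatorname{Re}(b/x)+\frac1\pi\int L(y_s/x)\,u_s'\,d\phi
\]
with a constant $b=O(\delta r)$. We have $|y_s/x|\le\frac32\tau$ and $y_s/x=\tau e^{\ii(\phi-\theta)}+O(\delta)$. So the last term is $\frac1{2\pi}T_\tau Pu_s'+O(\delta^2)$, and \eqref{mode1} handles the first.
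\item[(d)] $s$ is not regular. Then $A_s\subset B_{36\delta r}$. Expanding $\Gamma(x-y)$ in powers of $y/x$ gives $\ii x\cdot\nabla\Phi_s(x)=\operatorname{Re}(b/x)+O(\delta^2)$ with $b=O(\delta r)$. Since $u_s=0$, \eqref{claim} follows from \eqref{mode1}.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}\label{pshape}
We have $d(r)\le C\eps^2r$ for all $0<r\le\eps$.
\end{proposition}

\begin{proof}
For $0<r_0\le\eps$, let $\delta(r_0)=\sup_{r_0\le r\le\eps}d(r)/r$. We claim that there are constants $\delta_2,C_2>0$ such that
\begin{equation}\label{boot}
\delta(r_0)\le\delta_2\quad\Longrightarrow\quad\delta(r_0)\le C_2\eps^2.
\end{equation}
By Lemma \ref{lstart}, $\delta(\eps)\le C\eps^{1/5}$ and $\delta(r_0/2)\le2\delta(r_0)$. So for small $\eps_0$, the proposition follows from \eqref{boot} by induction on $r_0=2^{-k}\eps$.

To prove \eqref{boot}, write $\delta=\delta(r_0)$, which we may assume positive. Since $d$ is nondecreasing, $d(s)\le\delta\max(s,r_0)$ for all $s$. Put
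\[
w(s)=\min(1,s^2/r_0^2),\qquad Y=\sup_{0<s\le\eps}w(s)\|Pu_s'\|_2.
\]
Let $\lambda\in(0,1)$ be a constant to be chosen, and assume $\delta\le\lambda\delta_1$. The constants $C$ below do not depend on $\lambda$. By \eqref{us}, $Y$ is finite, and
\[
w(s)\|Pu_s'\|_2\le C\lambda\delta\qquad\text{for }s<\lambda r_0.
\]
For $r\ge\lambda r_0$, Lemma \ref{llin} applies with $\delta/\lambda$ in place of $\delta$. In its notation,
\begin{equation}\label{weight}
w(r)\,\frac{\ell^2\tau^2}{r^2}=w(r)\min(1,s^2/r^2)\le w(s).
\end{equation}
Put $e=(\delta/\lambda)^{4/3}+\eps^2$. Then \eqref{lin}, \eqref{weight} and the first bound in \eqref{T} give
\[
w(r)\|Pu_r'\|_2\le\tfrac12Y+Ce\qquad\text{for }r\ge\lambda r_0.
\]
Hence $Y\le C(\lambda\delta+e)$. For $r\ge r_0$, the second bound in \eqref{T} now gives $\|Pu_r'\|_\infty\le C(\lambda\delta+e)$. By Lemma \ref{lround}(iii) and \eqref{us},
\[
\delta\le C\lambda\delta+C(\delta/\lambda)^{4/3}+C\eps^2.
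\]
Choose $\lambda$ with $C\lambda\le1/4$, and then $\delta_2\le\lambda\delta_1$ small, with $C\lambda^{-4/3}\delta_2^{1/3}\le1/4$. This proves \eqref{boot}.
\end{proof}

Theorem \ref{thm1}(i) follows from Proposition \ref{pshape} and \eqref{us}. The maximum point is unique because $\bigcap_rA_r=\{z\}$.

\begin{remark}\label{sharp}
Let $\sigma=\sup_r\|u_r\|_{W^{1,\infty}}$. By Lemma \ref{lround}(iii), \eqref{exact} and \eqref{claim} hold at $r=\eps$ for every small $\delta>C\sigma$. There $r^2\Omega=m$ and
\[
\ii x\cdot F_e=\eps^2\,\ii e^{\ii\theta}\cdot\nabla^2\psi_e(z)e^{\ii\theta}+O(\eps^3).
\]
The main term is a pure second harmonic, and $\nabla^2\psi_e$ is trace-free. Hence $\sigma\ge c\eps^2|\nabla^2\psi_e(z)|-C\eps^3$.

In the unit disk with $\bk=(1,-1)$, the minimum points of $W_\bk$ are the rotations of a pair $(a,-a)$, $0<a<1$; see Section 5.3. After a rotation, $2\pi\psi_e$ converges near $a$ to $\ln|1-ax|+\ln|x+a|-\ln|1+ax|$. The second derivative of this function along the real axis at $a$ is
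\[
-\frac{a^2}{(1-a^2)^2}-\frac1{4a^2}+\frac{a^2}{(1+a^2)^2}<0.
\]
In this case, therefore, $\sigma\ge c\eps^2$ for every profile.
\end{remark}

\subsection{Profile and location of vortex cores}
By Theorem \ref{thm1}(i) and \eqref{cake}, both $\zeta_j(z_j+x)$ and $\rho_j(x)$ lie between $\rho_j(x/(1-\gamma))$ and $\rho_j(x/(1+\gamma))$, where $\gamma=C\eps_j^2$. Since $(b-a)^q\le b^q-a^q$ for $0\le a\le b$, we obtain
\[
\|\zeta_j-\rho_j(\cdot-z_j)\|_{L^q}^q\le\big((1+\gamma)^2-(1-\gamma)^2\big)\|\rho_j\|_{L^q}^q=4\gamma\|\rho_j\|_{L^q}^q.
\]
The case $q=1$ gives $|X_j-z_j|\le C\eps_j^3$. This proves Theorem \ref{thm1}(ii).

Next, every bounded harmonic function $f$ on $B_\eta(X_j)$ satisfies
\begin{equation}\label{mean}
\int f\zeta_j=m_jf(X_j)+O(\eps_j^4\|f\|_{L^\infty}).
\end{equation}
Indeed, there is no error for affine $f$, so we may assume that $f$ and $\nabla f$ vanish at $z_j$. Then $\int f\rho_j(\cdot-z_j)=0$ and $|f(x)|\le C\|f\|_{L^\infty}|x-z_j|^2$, and \eqref{mean} follows from (ii).

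Applying \eqref{mean} in each variable gives $\cW(\zeta_1,\zeta_2)=W_{\bk_\be}(X)+O(|\be|^4)$. By Proposition \ref{pbasic}, $W_{\bk_\be}(X)\le\min W_{\bk_\be}+C|\be|^4$. A small translation of $\zeta_1$ preserves both $\cR_\be$ and $\cE(\zeta_1)$, so
\[
\iint\nabla_xh(x,y)\zeta_1(x)\zeta_1(y)+\iint\nabla_xG(x,y)\zeta_1(x)\zeta_2(y)=0.
\]
By \eqref{mean}, the left side is $\nabla_{x_1}W_{\bk_\be}(X)+O(|\be|^4)$. The same argument applies to $x_2$. Finally, Propositions \ref{pbasic} and \ref{pconf} place $X$ in a fixed compact subset of $\Lambda$. The proof of Theorem \ref{thm1} is complete.

\section{Proof of Theorem \ref{thm2}}

\subsection{Concavity for two patches}
The centroid of $S_u$ is
\[
c(u)=\frac1{3\pi}\int_0^{2\pi}(1+2u)^{3/2}e^{\ii\theta}\,d\theta.
\]
For $k=0,1$, let $A^k=a^k+rS_{u^k}$, where $c(u^k)=0$ and $\|u^k\|_\infty\le\delta$, with $\delta$ small. For $0\le t\le1$, let $a^t$ and $u^t$ be the linear interpolations, and put
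\begin{equation}\label{path}
A^t=\alpha^t+rS_{u^t},\qquad\alpha^t=a^t-rc(u^t).
\end{equation}
This set has area $\pi r^2$ and centroid $a^t$. We call it the \emph{$\delta$-path with data $(a,u,r)$}. Dots over letters denote derivatives in $t$, and we often omit the superscript $t$.

We have
\[
\dot c=\frac1\pi\int(1+2u)^{1/2}\dot u\,e^{\ii\theta}d\theta,\qquad\ddot c=\frac1\pi\int(1+2u)^{-1/2}\dot u^2e^{\ii\theta}d\theta.
\]
Since $c(u^t)$ vanishes at both ends, $|c|+|\dot c|\le C\|\dot u\|_2^2\le C\delta\|\dot u\|_2$. Consequently
\begin{equation}\label{low}
\int\dot u\,d\theta=0,\qquad\Big|\int\dot u\,e^{\ii\theta}d\theta\Big|\le C\delta\|\dot u\|_2,\qquad|\dot\alpha-\dot a|\le C\delta r\|\dot u\|_2.
\end{equation}
Let $\xi=r\sqrt{1+2u}\,e^{\ii\theta}$. Then $\dot\xi=\xi\dot u/(1+2u)$ and $\ddot\alpha=-\frac1\pi\int\dot\xi\dot u\,d\theta$. For smooth $f$, differentiation in polar coordinates gives
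\begin{align}
\frac d{dt}\av{f}{A}&=\dot\alpha\cdot\av{\nabla f}{A}+\frac1\pi\int f(\alpha+\xi)\,\dot u\,d\theta,\label{d1}\\
\frac{d^2}{dt^2}\av{f}{A}&=\av{\nabla^2f}{A}[\dot\alpha,\dot\alpha]+\frac1\pi\int\big(\nabla f(\alpha+\xi)-\av{\nabla f}{A}\big)\cdot(2\dot\alpha+\dot\xi)\,\dot u\,d\theta.\label{d2}
\end{align}
The centroid correction in \eqref{path} is what allows the average $\av{\nabla f}{A}$ to be subtracted in \eqref{d2}. This makes the next lemma uniform as $r/s\to0$.

\begin{lemma}\label{lconc}
Let $A^t$ and $\tilde A^t$ be $\delta$-paths with data $(a,u,r)$ and $(b,v,s)$, where $r\le s$ and $|a^k-b^k|\le\delta s$ for $k=0,1$. If $\delta$ is smaller than an absolute constant, then $I(t)=\av{\Phi_{\tilde A^t}}{A^t}$ belongs to $W^{2,\infty}(0,1)$, and
\[
\ddot I\le-\frac{Z}{50s^2},\qquad Z=|\dot a-\dot b|^2+r^2\|\dot u\|_2^2+s^2\|\dot v\|_2^2.
\]
\end{lemma}

\begin{proof}
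Scaling changes $I$ by a constant, so let $s=1$. Let $\beta,\tilde\xi$ be the analogues of $\alpha,\xi$ for $\tilde A$. Put $w=\alpha-\beta=O(\delta)$ and
\[
F=\nabla\Phi_{\tilde A}(\alpha+\xi)-\av{\nabla\Phi_{\tilde A}}{A},\qquad\tilde F=\nabla\Phi_A(\beta+\tilde\xi)-\av{\nabla\Phi_A}{\tilde A}.
\]
Lemma \ref{lpot}, applied once with origin $\alpha$, and once with origin $\beta$ and the sets exchanged, gives
\begin{equation}\label{coef}
\begin{gathered}
F=-\frac{re^{\ii\theta}}{2\pi}+O(\delta^{1/2}r),\qquad\tilde F=-\frac{e^{\ii\phi}}{2\pi}+O(\delta^{1/2}),\\
\av{\nabla^2\Phi_{\tilde A}}{A}=-\frac{\mathrm{Id}}{2\pi}+O(\delta^{1/2}).
\end{gathered}
\end{equation}
Moreover,
\begin{equation}\label{cross}
J:=\iint\Gamma\big(w+\xi(\theta)-\tilde\xi(\phi)\big)\dot u(\theta)\dot v(\phi)\,d\theta\,d\phi=\frac12\int\dot u\,T_r\dot v\,d\theta+O\big(\delta^{1/3}r\|\dot u\|_2\|\dot v\|_2\big).
\end{equation}
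For $r\ge1/2$, this follows from Lemma \ref{lker} and \eqref{circle}. For $r<1/2$, we may subtract $\Gamma(w-\tilde\xi(\phi))$ from the kernel, because $\int\dot u=0$. What remains is
\[
\Gamma\big(1-\xi/(\tilde\xi-w)\big)=\Gamma(1-re^{\ii(\theta-\phi)})+O(\delta r),
\]
and \eqref{cross} follows again.

Applying \eqref{d1} and \eqref{d2} in both variables, we obtain
\begin{equation}\label{hess}
\begin{split}
\ddot I={}&\av{\nabla^2\Phi_{\tilde A}}{A}[\dot w,\dot w]+\frac1\pi\int F\cdot\Big(2\dot w\dot u+\frac{\xi\dot u^2}{1+2u}\Big)d\theta\\
&+\frac1\pi\int\tilde F\cdot\Big(-2\dot w\dot v+\frac{\tilde\xi\dot v^2}{1+2v}\Big)d\phi+\frac2{\pi^2}J.
\end{split}
\end{equation}
To justify this, first replace $\Gamma$ by a radial mollification. As the mollification is removed, the gradients of the potentials converge uniformly and their Hessians converge in $L^2$. The term $J$ converges by dominated convergence, since on bounded sets the mollified kernels lie between $-C$ and $\Gamma$. All terms remain bounded uniformly in $t$, by \eqref{std} and Lemma \ref{lker}. So $I\in W^{2,\infty}$, and \eqref{hess} holds a.e.

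Insert \eqref{coef} and \eqref{cross} in \eqref{hess}. By \eqref{low}, the terms containing $\dot w\dot u$ or $\dot w\dot v$ are $O(\delta^{1/2}Z)$, and
\[
\ddot I=-\frac{|\dot a-\dot b|^2}{2\pi}-\frac{r^2\|\dot u\|_2^2+\|\dot v\|_2^2}{2\pi^2}+\frac1{\pi^2}\int\dot u\,T_r\dot v\,d\theta+O(\delta^{1/3}Z).
\]
By \eqref{T} and \eqref{low},
\[
\int\dot u\,T_r\dot v\,d\theta\le\Big(\frac{r^2}2+C\delta^2r\Big)\|\dot u\|_2\|\dot v\|_2\le\Big(\frac14+C\delta^2\Big)\big(r^2\|\dot u\|_2^2+\|\dot v\|_2^2\big).
\]
Hence $\ddot I\le-\big(\frac1{4\pi^2}-C\delta^{1/3}\big)Z\le-Z/50$.
\end{proof}

\subsection{Comparison of two maximizers}

\begin{proposition}\label{ptwo}
Let $\zeta^0,\zeta^1\in\cM_\be$ be distinct. Put $X^t=(1-t)X(\zeta^0)+tX(\zeta^1)$, and suppose that $|\dot X|\le\eta$. Then $\dot X\ne0$, and for some $t\in[0,1]$,
\[
\nabla^2W_{\bk_\be}(X^t)[\dot X,\dot X]\le C|\be|\,|\dot X|^2.
\]
\end{proposition}

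\begin{proof}
For a function $f$ on $[0,1]$, write $[f]=f(0)+f(1)-2f(1/2)$. If $f\in W^{2,\infty}$, then $[f]=\int_0^1\min(t,1-t)\ddot f\,dt$.

\noindent{\bf Step 1. The path.} For $k=0,1$, let $A^k_{j,r}$ and $z_j^k$ be associated with $\zeta^k$, and let $a^k_{j,r}$ be the centroid of $A^k_{j,r}$. By Section 4, this set is $(z_j^k,C\eps_j^2r)$-round, and so $|a^k_{j,r}-z^k_j|\le C\eps_j^2r$. Lemma \ref{lround} gives
\[
A^k_{j,r}=a^k_{j,r}+rS_{v^k_{j,r}},\qquad c(v^k_{j,r})=0,\qquad\|v^k_{j,r}\|_\infty\le C\eps_j^2.
\]
Also $|a^k_{j,r}-a^k_{j,s}|\le C\eps_j^2\max(r,s)$. These data depend continuously on $r$, since the sets are nested. Let $A^t_{j,r}$ be the path \eqref{path} with data $(a_{j,r},v_{j,r},r)$, and put
\[
\zeta^t_j=\int\chi_{A^t_{j,r}}\,d\mu_j(r),\qquad\zeta^t=\zeta_1^t-\zeta_2^t.
\]
Then $\zeta_j^t$ has mass $m_j$ and center $X_j^t$, and it vanishes outside $B_{2\eps_j}(X_j^t)$. It belongs to $L^p$, because it is bounded by $\rho_j((\cdot-z_j^t)/2)$, where $z_j^t=(1-t)z_j^0+tz_j^1$.

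The sets $A^t_{j,r}$ need not be nested, so $\zeta^t$ need not belong to $\cR_\be$. Nevertheless, its energy does not exceed the maximum. Indeed, let $\varphi=\cG\zeta^t$. By Ryff's theorem \cite{R}, $\varphi$ is a nonincreasing function of some measure-preserving map $\sigma:D\to(0,|D|)$. The function
\[
\hat\zeta=\int\chi_{\{\sigma<\pi r^2\}}\,d\mu_1(r)-\int\chi_{\{\sigma>|D|-\pi r^2\}}\,d\mu_2(r)
\]
belongs to $\cR_\be$. Among the subsets of $D$ with area $\pi r^2$, the first set in this formula maximizes the integral of $\varphi$, and the second minimizes it. So $\int\zeta^t\varphi\le\int\hat\zeta\varphi$, and \eqref{dual} gives $E(\zeta^t)\le E(\hat\zeta)$. Therefore
\begin{equation}\label{mid}
[E(\zeta^t)]\ge0.
\end{equation}

\noindent{\bf Step 2. The self-energy.} Put
\[
Q_j=\int\big(|\dot a_{j,r}-\dot X_j|^2+r^2\|\dot v_{j,r}\|_2^2\big)\,d\mu_j(r),\qquad Q=Q_1+Q_2.
\]
We have $\cE(\zeta_j^t)=\frac12\iint\av{\Phi_{A^t_{j,s}}}{A^t_{j,r}}\,d\mu_j(r)\,d\mu_j(s)$, and Lemma \ref{lconc} applies to each pair $(r,s)$. Since $\dot X_j$ is the $\mu_j$-average of $\dot a_{j,r}$, the double integral of $Z$ equals $2m_jQ_j$. Hence
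\begin{equation}\label{self}
[\cE(\zeta_j^t)]\le-\frac{m_jQ_j}{200\,\eps_j^2}.
\end{equation}

\noindent{\bf Step 3. The remaining energy.} Let $f$ have $C^3$ norm at most $1$ on $B_{2\eta}(X_j^0)$. Integrate \eqref{d1} and \eqref{d2} against $\mu_j$. On $\overline{A^t_{j,r}}$, the oscillations of $f$ and $\nabla f$ are $O(r)$. Using \eqref{low} and the Cauchy--Schwarz inequality, we get
\begin{align*}
\int f\zeta_j^t&=m_jf(X_j^t)+O(|\be|),\\
\frac d{dt}\int f\zeta_j^t&=m_j\nabla f(X_j^t)\cdot\dot X_j+O\big(|\be||\dot X|+Q^{1/2}\big),\\
\frac{d^2}{dt^2}\int f\zeta_j^t&=m_j\nabla^2f(X_j^t)[\dot X_j,\dot X_j]+O\big(|\be||\dot X|^2+|\dot X|Q^{1/2}+Q\big).
\end{align*}
The kernels in $\cW$ have bounded derivatives of each order on the relevant products of the disks $B_{2\eta}(X_j^0)$. Apply the three formulas in each variable, and use $|\dot X|Q^{1/2}\le|\be||\dot X|^2+Q/|\be|$. This gives
\begin{equation}\label{outer}
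\frac{d^2}{dt^2}\cW(\zeta_1^t,\zeta_2^t)=\nabla^2W_{\bk_\be}(X^t)[\dot X,\dot X]+O\big(|\be||\dot X|^2+Q/|\be|\big).
\end{equation}

Combine \eqref{split} with \eqref{mid}--\eqref{outer}. For small $\eps_0$, the error $Q/|\be|$ is absorbed by \eqref{self}, and we arrive at
\[
\frac{Q}{C|\be|^2}+\int_0^1\min(t,1-t)\,\nabla^2W_{\bk_\be}(X^t)[\dot X,\dot X]\,dt\le C|\be||\dot X|^2.
\]
This implies the stated inequality. If $\dot X=0$, it also implies $Q=0$. Then $A^0_{j,r}=A^1_{j,r}$ for $\mu_j$-a.e.\ $r$, so that $\zeta^0=\zeta^1$, a contradiction.
\end{proof}

\subsection{Uniqueness and stability}
Theorem \ref{thm2}(i) is contained in Proposition \ref{ptwo}.

For (ii), choose an open ball $N$ centered at $\bar x$, of diameter less than $\eta$, and a number $c_0>0$ such that $\nabla^2W_{\bk_\be}\ge c_0\,\mathrm{Id}$ on $N$ whenever $\eps_0$ is small. Once $C\eps_0<c_0$, Proposition \ref{ptwo} excludes two distinct maximizers with centers in $N$. The map $X$ is continuous on $\cM_\be$, so a maximizer $\zeta$ with $X(\zeta)\in N$ is an isolated point of $\cM_\be$. Since $\cM_\be$ is stable and smooth solutions are continuous in time with values in $L^p(D)$, the set $\{\zeta\}$ is stable. The last assertion of (ii) now follows from Theorem \ref{thm1}(iii).

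For (iii), we may assume that $D=B_1$, so that $h(x,y)=-\frac1{2\pi}\ln|1-x\bar y|$. After a rotation, write $x_1=\tanh s$ and $x_2=e^{\ii\theta}\tanh t$ with $s,t\ge0$. Define $\varrho$ by $\tanh\varrho=|x_1-x_2|/|1-x_1\bar x_2|$. Then
\[
2\pi W_\bk=\kappa_1^2\ln\cosh s+\kappa_2^2\ln\cosh t+|\kappa_1\kappa_2|\ln\coth\varrho,
\]
and the hyperbolic law of cosines reads
\[
\cosh2\varrho=\cosh2s\cosh2t-\sinh2s\sinh2t\cos\theta.
\]
For fixed $s,t>0$, the minimum in $\theta$ is attained only at $\theta=\pi$, and it is nondegenerate. There $\varrho=s+t$; the same is true for every $\theta$ when $st=0$.

Both $\ln\cosh$ and $\ln\coth$ have positive second derivative, so the function of $(s,t)$ obtained by putting $\varrho=s+t$ has positive definite Hessian. Its $s$-derivative is negative at $s=0$, and its $t$-derivative is negative at $t=0$. It therefore has a unique minimum point, at which $s,t>0$. The mixed derivatives $\partial_s\partial_\theta W_\bk$ and $\partial_t\partial_\theta W_\bk$ vanish at $\theta=\pi$. Thus the minimum points of $W_\bk$ are the rotations of a single point $\bar x$ in the flat slice $\Sigma=\{(x_1,x_2)\in\Lambda:x_1\in(0,1)\}$, and $\bar x$ is a nondegenerate minimum point of $W_\bk|_\Sigma$.

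Rotations preserve $\cM_\be$. By Theorem \ref{thm1}(iii), any two maximizers can be rotated so that their centers lie in $\Sigma$, as close to $\bar x$ as we wish when $\eps_0$ is small. The segment $X^t$ then lies in $\Sigma$, and $\nabla^2W_{\bk_\be}(X^t)[\dot X,\dot X]\ge c_0|\dot X|^2$ along it, for a constant $c_0>0$. By Proposition \ref{ptwo}, the rotated maximizers coincide. Hence $\cM_\be$ is a single orbit, which is stable by Theorem \ref{thm0}. The proof of Theorem \ref{thm2} is complete.

\end{document}
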